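\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed,fullpage,times}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf A Short Analysis of Universal Protocols\\ for Information Dissemination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a population of $n$ agents meeting in random pairs, some agents may be sources. The others must learn the bit held by the sources (\emph{broadcasting}) or decide whether any source exists (\emph{detection}). Dudek and Kosowski proved that protocols independent of $n$ solve both tasks from any starting configuration in $O(\log^2 n)$ rounds w.h.p., the first exactly and the second with one-sided error on an $\eps$-fraction of the agents.

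We give a short, self-contained proof of this result. It uses fewer states and yields the optimal time of $O(\log n)$ rounds. As in the original construction, the protocols are driven by a rock-paper-scissors oscillator, but the proof does not follow its trajectory. Two one-step inequalities do the work. Without a source, one rational potential contracts in expectation both at the center of the phase space and near its sides. With a source, weighting a quantity by the reciprocal size of one species makes it contract at every phase of the oscillation.
\end{abstract}

\section{Introduction}

An epidemic delivers a rumor to $n$ agents in logarithmic time, but it cannot take the rumor back. A population which must also forget, because the source may leave or change its mind, needs another mechanism. Dudek and Kosowski~\cite{DK} found one that works with constant memory. The source keeps an oscillation alive, the oscillation dies when the source is gone, and the agents infer their answers from it.

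These protocols are easy to state. Their analysis is long, because it tracks the oscillator through the regions of its phase space and compares its period with the running time of a second process. We show that both steps can be avoided.

\subsection{Problems and Model}

We use the randomized population protocol model, with the conventions of~\cite{DK}. In each \emph{step} an ordered pair of distinct agents, the \emph{initiator} and the \emph{receiver}, is drawn uniformly and independently, and a randomized rule is applied to their states. A \emph{round} is $n$ steps. A protocol is \emph{universal} if its finite state set and its rules do not depend on $n$. It is \emph{initiator-preserving} if only receivers change state. \emph{Sources} are agents in special states which no rule creates or modifies. All other agents start in arbitrary states, and every state has an output.

\begin{description}
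\item[Problem \textsc{BitBroadcast}.] There is at least one source, and all sources have the same state, $X_1$ or $X_2$. Every agent is to output the index of that state.
\item[Problem \textsc{Detection}.] There are zero or more sources, in state $X$. The agents are to output ``yes'' if there is a source and ``no'' otherwise.
\end{description}

\subsection{Our Results}

We reprove the main positive result of~\cite{DK}, their Theorems~2 and~3: both problems have fast universal initiator-preserving protocols, exact for \textsc{BitBroadcast} and with one-sided $\eps$-error for \textsc{Detection}. Our Theorems~\ref{thm:br} and~\ref{thm:det} hold for every number of sources and every starting configuration. The times below are in rounds and hold with probability $1-O(1/n)$.

\begin{center}
\small
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{Dudek and Kosowski~\cite{DK}} & \multicolumn{2}{c}{This paper}\\
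& states & time & states & time\\
\midrule
Oscillator, stopping without a source & 7 & $O(\log^2 n)$ & 5 & $O(\log n)$\\
\textsc{BitBroadcast}, exact & 74 & $O(\log^2 n)$ & 66 & $O(\log n)$\\
\textsc{Detection}, one-sided $\eps$-error & 55 & $O(\log^2 n)$ & 33 & $O(\log n)$\\
\bottomrule
\end{tabular}
\end{center}

The order $\log n$ is optimal, since it takes that long for every agent to interact once. We also prove the counterpart of the oscillator theorem of~\cite{DK} (Theorem~\ref{thm:osc}). Part of the simplification comes from changing the rules, so our bounds concern the protocols of Section~\ref{sec:designs} and not the original ones. The impossibility results of~\cite{DK} are a separate matter, which we do not revisit.

\subsection{Comparison to the State-of-the-Art}

\paragraph{Other work on the problems.}
The only earlier proof of the full result that we know is that of~\cite{DK}. It takes 25 lemmas. Stopping is proved in seven stages with several potentials and a coupling at the center. Detection then needs bounds on the length of a rotation and on how that length varies.

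The closest later work is by G\k{a}sieniec, Grodzicki and Stachowiak~\cite{GGS}. Their \emph{split-capture engine}, rock-paper-scissors with an undecided state, leaves a single class in $O(\log n)$ time. Without sources, our oscillator is an initiator-preserving variant of that engine, so neither this mechanism nor its logarithmic stopping time is new. Their proof treats unequal class sizes with a logarithmic potential and nearly equal sizes with a squared distance, and obtains time bounds from a Bernstein-type martingale inequality. They use the engine, in the presence of disturbances which we need not handle, to reset clocks and other protocols whose state sets grow with $n$.

\paragraph{Originality of methods.}
The architecture comes from~\cite{DK}: a source which reseeds the species, two oscillators for broadcasting, and for detection a slow consensus process which the oscillator resets and which is read through ``lights''. The analysis is shorter for three reasons.
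\begin{enumerate}
\item One potential proves extinction, with no division into center and boundary (Lemma~\ref{lem:ext}).
\item The weight of Lemma~\ref{lem:weight} replaces all reasoning about rotations and periods.
\item The slow process is another copy of the oscillator, reset to its own equilibrium, so no separate majority protocol has to be analyzed.
\end{enumerate}
The tail bounds for Theorems~\ref{thm:br} and~\ref{thm:det} all come from Markov's inequality, apart from a Chernoff bound for counting idle steps.

Several ingredients are known. The ratio $a_1a_2a_3/(a_1+a_2+a_3)^3$ is the classical Lyapunov function for May--Leonard dynamics~\cite{ML,HS}. We normalize it as one does to get a martingale for P\'olya's urn. A shift of order $1/n$ at an unstable point appears in~\cite[Lemma~2.4]{GGS}, and contracting potentials are used for symmetry breaking in~\cite{ARSSV}. Our weights are discrete relatives of the average Lyapunov functions of permanence theory~\cite{HS}.

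\subsection{Other Related Work}

Population protocols were introduced in~\cite{AADFP}, and the undecided state is familiar from approximate majority~\cite{AAE}. Self-stabilizing broadcast in synchronous rounds is studied in~\cite{BKN}, and detection with $O(\log n)$ states in~\cite{ADKSU}. Plain rock-paper-scissors is analyzed as a protocol in~\cite{CGKKSU}. The oscillator of~\cite{DK} underlies the phase clocks of~\cite{KU}.

\section{Preliminaries: Drift of a Potential}

Put $N=n(n-1)$. For a function $V$ of the configuration, $V_t$ is its value after $t$ steps and $\Delta V$ is its change in the next step. Expectations of such changes are conditional on the current configuration. In estimates we assume that $n$ is large.

An event happens \emph{quickly} if it happens within $O(n\log n)$ steps with probability $1-O(1/n)$, uniformly over the starting configurations considered. A constant number of successive quick stages is quick. By the Chernoff bound, a quick process remains quick if each step is carried out independently with probability $\Omega(1)$ and skipped otherwise. As the chain is finite, a set which is reachable from every configuration is reached with probability~$1$.

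Our main tool is the standard multiplicative drift argument (cf.~\cite{DJW}).

\begin{lemma}\label{lem:drift}
Let $V\ge0$, $0\le\gamma\le1$ and $\beta\ge0$. Suppose that $\E\Delta V\le-\gamma V+\beta$ on a set $\cG$ of configurations. Let $I_t$ indicate that the configurations at times $0,\dots,t-1$ all lie in $\cG$. Then
\[
\E[V_tI_t]\le e^{-\gamma t}V_0+\beta\min\{t,1/\gamma\}.
\]
If $\beta=0$, $\gamma=\Omega(1/n)$, and $n^{-O(1)}\le V\le n^{O(1)}$ on $\cG$, then the execution quickly leaves $\cG$.
\end{lemma}
\begin{proof}
The indicator $I_{t+1}\le I_t$ is known at time $t$, so $\E[V_{t+1}I_{t+1}]\le(1-\gamma)\E[V_tI_t]+\beta$. Iterating gives the first claim. For $\beta=0$, Markov's inequality gives the second in the form
\begin{equation}\label{eq:exit}
\Pr[I_{t+1}=1]\le e^{-\gamma t}\,V_0/\min\nolimits_{\cG}V.\qedhere
\end{equation}
\end{proof}

\begin{lemma}[Epidemic]\label{lem:epi}
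A count $y\in\{1,\dots,n\}$ which never decreases, and which increases with probability at least $y(n-y)/(3N)$ in each step, quickly reaches $n$.
\end{lemma}
\begin{proof}
For $V=n/y-1$ we have $\E\Delta V\le-\frac{y(n-y)}{3N}\cdot\frac{n}{y(y+1)}\le-\frac V{6n}$. Apply Lemma~\ref{lem:drift} on $\{y<n\}$.
\end{proof}

\section{Overview of Protocol Designs}\label{sec:designs}

All three protocols are universal and initiator-preserving. Rules apply to non-source receivers, and their conditions refer to the states before the interaction. Whatever a rule does not mention stays unchanged.

\subsection{Main Routine: Cyclic Oscillator \texorpdfstring{$P_c$}{Pc}}

The states are the source $X$ and the elements of $S=\{A_1,A_2,A_3,U\}$. We call $A_1,A_2,A_3$ \emph{species}, with indices modulo~$3$, and call $U$ \emph{undecided}. The notation $A\colon B\mapsto C$ means that initiator $A$ turns receiver $B$ into $C$.

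\begin{framed}
\noindent\textbf{Protocol $P_c$.} For $i=1,2,3$, each of the following outcomes has probability $1/3$. Outcomes listed for the same pair of states are mutually exclusive.
\begin{center}
\begin{tabular}{lll}
(R1) & Recruitment & $A_i\colon\ U\mapsto A_i$\\
(R2) & Capture & $A_{i+1}\colon\ A_i\mapsto A_{i+1}$\\
(R3) & Erasure & $A_{i+1}\colon\ A_i\mapsto U$\\
(R4) & Seeding & $X\colon\ \sigma\mapsto A_i$, for every $\sigma\in S$
\end{tabular}
\end{center}
\end{framed}

Throughout, $a_i$, $u$ and $x$ are the \emph{numbers} of agents in states $A_i$, $U$ and $X$.

\begin{theorem}\label{thm:osc}
From every starting configuration, the $5$-state protocol $P_c$ behaves as follows.
\begin{enumerate}
\item If $x=0$, then with probability $1$ all agents reach a common state, after which nothing changes. This takes $O(\log n)$ rounds with probability $1-O(1/n)$. The common state is a species, unless all agents start in $U$.
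\item If $1\le x\le(1-\eta)n$ for a constant $\eta>0$, then with probability $1-O(1/n)$ the following happens within $O(\log\frac nx)$ rounds: each state of $S$ is at some step held by $\Omega(n)$ agents, and $\Omega(n)$ agents change state.
\end{enumerate}
\end{theorem}

The upper bound on $x$ in part~2 is necessary, since sources never change state. Part~1 is proved in Section~\ref{sec:stop}. Part~2 is not needed for either problem and is left to Section~\ref{sec:signal}.

\subsection{Protocol for \textsc{BitBroadcast}}

Each kind of source drives its own oscillator, and an agent outputs the index of the oscillator which it last saw active. When nearly all agents are sources, the rest meet too rarely to stop the other oscillator in time. A lock takes care of this case.

\begin{framed}
\noindent\textbf{Protocol $P_{\mathrm{br}}$.} A non-source agent holds a state in each of two copies of $P_c$, an output bit in $\{1,2\}$, and a flag saying whether it is locked. Source $X_z$ outputs $z$, acts as $X$ in copy $z$, and has no effect on the other copy. Both copies run in every step, along with these rules.
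\begin{itemize}
\item[(R5)] If the initiator is $X_z$, the receiver takes bit $z$ and becomes locked.
\item[(R6)] If the initiator is not a source, a locked receiver becomes unlocked, unless the initiator is locked with the same bit.
\item[(R7)] If the initiator is not a source and the two agents differ in copy $z$ but not in the other copy, an unlocked receiver takes bit $z$.
\end{itemize}
\end{framed}

\begin{theorem}[Protocol for \textsc{BitBroadcast}]\label{thm:br}
Protocol $P_{\mathrm{br}}$ has $4\cdot4\cdot2\cdot2+2=66$ states. From every configuration containing $X_z$ but not $X_{3-z}$, it reaches with probability $1$ a configuration from which all agents output $z$ forever. This takes $O(\log n)$ rounds with probability $1-O(1/n)$.
\end{theorem}

\subsection{Protocol for \textsc{Detection}}

With few sources, the oscillator can spend long periods with almost all agents in one state, and then looks as if it had stopped. We therefore run a slow, source-free copy of $P_c$ inside each state of the first copy. While the first copy runs, it keeps the slow copy evenly mixed. Once it stops, the slow copy stops too.

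\begin{framed}
\noindent\textbf{Protocol $P_{\mathrm{det}}$.} A non-source agent holds a \emph{fast} state in $S$, a \emph{slow} state in $S$, and a light. Sources and agents whose light is on output ``yes''; the others output ``no''. The fast states run $P_c$ with source $X$, along with these rules, which use independent randomness.
\begin{itemize}
\item[(R8)] If the initiator is $X$ or has a different fast state, the receiver draws a new slow state uniformly from $S$.
\item[(R9)] If the fast states agree, then with probability $r=1/144$ the slow states interact according to $P_c$.
\item[(R10)] If the initiator is $X$ or differs in the fast or the slow state, the receiver turns its light on. Otherwise it turns its light off with probability $q=\eps/16$.
\end{itemize}
\end{framed}

\begin{theorem}[Protocol for \textsc{Detection}]\label{thm:det}
Fix $0<\eps<1$. Protocol $P_{\mathrm{det}}$ has $4\cdot4\cdot2+1=33$ states and satisfies the following from every starting configuration.
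\begin{enumerate}
\item If $x\ge1$, then at any given step after the first $O(\log n)$ rounds, at least $(1-\eps)n$ agents output ``yes'' with probability $1-O(1/n)$.
\item If $x=0$, it reaches with probability $1$ a configuration from which all agents output ``no'' forever. This takes $O(\log n)$ rounds with probability $1-O(1/n)$.
\end{enumerate}
\end{theorem}

\section{Analysis of Oscillator Dynamics \texorpdfstring{$P_c$}{Pc}}

\subsection{Stopping in the Absence of a Source}\label{sec:stop}

Let $x=0$, and put
\[
s=a_1+a_2+a_3,\qquad Q=a_1a_2+a_2a_3+a_3a_1 .
\]
If $s=0$, the protocol has already stopped. Otherwise $s\ge1$ forever, since every change is initiated by a member of a species, which keeps its state. We first make $s$ large.

\begin{lemma}\label{lem:s}
From $s\ge1$, the protocol quickly reaches $s\ge n/3$. It then keeps $s\ge n/4$ for $n^2$ steps with probability $1-e^{-\Omega(n)}$.
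\end{lemma}
\begin{proof}
The count $s$ rises by one with probability $su/(3N)$ and falls by one with probability $Q/(3N)$, where $Q\le s(s-1)/2$. For $s<n/3$ this gives
\[
\E\Delta\frac1s\le\frac1{3N}\Big(\frac12-\frac u{s+1}\Big)\le\frac{s-u}{6Ns}\le-\frac1{18n}\cdot\frac1s,
\qquad
\E\Delta2^{-s}=\frac{2^{-s}}{3N}\Big(Q-\frac{su}2\Big)\le0 .
\]
The first bound and Lemma~\ref{lem:drift} prove the first claim. By the second bound, $\E\Delta2^{-s}\le2^{-n/3}$ in every configuration. Starting from $s\ge n/3$ we thus have $\E2^{-s_t}\le(t+1)2^{-n/3}$, so $\Pr[s_t<n/4]\le(t+1)2^{-n/12}$. Sum over $t\le n^2$.
\end{proof}

\begin{lemma}[Extinction]\label{lem:ext}
The protocol quickly leaves the set $\cG=\{s\ge n/4,\ a_1a_2a_3>0\}$.
\end{lemma}
\begin{proof}
Define
\[
R=\frac{27a_1a_2a_3}{s(s+1)(s+2)},\qquad
H=s^2-3Q+2s=\frac12\sum_i(a_i-a_{i+1})^2+2s .
\]
By the AM--GM inequality, $R\le s/(s+2)$. Schur's inequality $s^3+9a_1a_2a_3\ge4sQ$ gives $s^3-27a_1a_2a_3\le4s(s^2-3Q)$. Hence
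\begin{equation}\label{eq:R}
\frac1n\le1-R\le\frac{4s(s^2-3Q)+3s^2+2s}{s^3}\le\frac{4H}{s^2}.
\end{equation}
In a configuration of $\cG$, the possible changes are the following, for $i=1,2,3$.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
\text{change} & U\mapsto A_i & A_i\mapsto A_{i+1} & A_i\mapsto U\\ \hline
3N\cdot\text{probability} & a_iu & a_ia_{i+1} & a_ia_{i+1}\\
\Delta R/R & \dfrac{s-3a_i}{a_i(s+3)} & \dfrac{a_i-a_{i+1}-1}{a_ia_{i+1}} & \dfrac{3a_i-s-2}{a_i(s-1)}
\end{array}
\]

\emph{First moment.} Multiply the two entries of each column and sum over $i$. The three results are $0$, $-3$ and $-H/(s-1)$. So $\mu=-\E\Delta R$ satisfies, by~\eqref{eq:R} and $s\ge n/4$,
\begin{equation}\label{eq:mu}
\mu\ge\frac{RH}{3Ns}\ge\frac{R(1-R)}{48n}.
\end{equation}

\emph{Second moment.} Each numerator in the last row is, up to an additive constant, a sum of at most two differences $a_i-a_j$. Its square is therefore $O(H)$. In each column, the middle entry divided by the square of the denominator below it is $O(1/(a_ia_{i+1}))$; in the first column this uses $s\ge n/4$. Since $R\le27a_ia_{i+1}/s^2$, we get $3N\,\E(\Delta R)^2=O(RH/s^2)$. Comparing with the first bound in~\eqref{eq:mu}, there is an absolute constant $K>0$ such that
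\begin{equation}\label{eq:var}
\E(\Delta R)^2\le\frac K{2n}\,\mu .
\end{equation}

\emph{The potential.} Let
\[
g=1-R+\frac Kn,\qquad V=\frac Rg=\frac{1+K/n}{g}-1 .
\]
The next value of $g$ is $g'=g-\Delta R\ge K/n$, and we have the identity
\[
\Delta V=\frac{1+K/n}{g^2}\Big(\Delta R+\frac{(\Delta R)^2}{g'}\Big).
\]
By~\eqref{eq:var}, the bracket has expectation at most $-\mu/2$. By~\eqref{eq:R}, $g\le(K+1)(1-R)$. With~\eqref{eq:mu} we obtain
\[
\E\Delta V\le-\frac{R(1-R)}{96\,n\,g^2}\le-\frac{V}{96(K+1)n}.
\]
On $\cG$ we have $\Omega(n^{-3})\le V\le n$, so Lemma~\ref{lem:drift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}(1)]
Let $s\ge1$. By Lemmas~\ref{lem:s} and~\ref{lem:ext}, some species quickly becomes extinct, and extinction is permanent. There is then an index $j$ with $a_j>0$ and $a_{j+1}=0$. From now on $a_j$ never decreases, and it increases with probability $a_j(n-a_j)/(3N)$. By Lemma~\ref{lem:epi} it quickly reaches $n$.

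Such a configuration is reachable for every $n\ge2$: apply (R2) until one species is left, and then apply (R1). Hence it is reached with probability~$1$.
\end{proof}

\subsection{Operation in the Presence of a Source}

Now let $x\ge1$. Counting the sources together with a species gives a number which never vanishes, so we may take its reciprocal. Only the case $k=1$ of the next lemma is used before Section~\ref{sec:signal}.

\begin{lemma}\label{lem:growth}
For an integer $1\le k\le x$, the function $w_j=\binom{a_j+x}{k}^{-1}$ satisfies
\[
\E\Delta w_j\le\frac{k\,w_j}{6N}\big(4(a_{j+1}+x)-(a_{j-1}+u)\big).
\]
\end{lemma}
\begin{proof}
Let $y=a_j+x$. It rises by one with probability at least $y(a_{j-1}+u)/(3N)$, and then $\Delta w_j/w_j=-k/(y+1)\le-k/(2y)$. It falls by one with probability $2a_j(a_{j+1}+x)/(3N)$, and then $\Delta w_j/w_j=k/(y-k)\le k/a_j$.
\end{proof}

Fix a state $\sigma\in S$, and let $m$ be the number of agents not in $\sigma$, sources included. Choose $j$ with $\sigma\in\{A_{j-1},U\}$, so that $A_j$ grows at the expense of $\sigma$. The \emph{weight} of $\sigma$ is
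\[
w=\frac1{a_j+x}\in[1/n,1].
\]

\begin{lemma}[Weight]\label{lem:weight}
In every configuration with $x\ge1$:
\begin{itemize}
\item[(a)] $\E\Delta w\le\frac wN\big(m-\frac n6\big)$;
\item[(b)] the steps in which one given agent joins $A_j$ contribute at most $w/N$ to $\E|\Delta w|$;
\item[(c)] $\E|\Delta w|=O(w/n)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), put $k=1$ in Lemma~\ref{lem:growth} and use $a_{j+1}+x\le m$ and $a_{j-1}+u\ge n-m$. A step as in (b) needs one of $1/w$ initiators and changes $w$ by at most $w^2$. For (c), sum (b) over the agents and add the departures from $A_j$. These have probability at most $a_jn/N$ and change $w$ by at most $w/a_j$.
\end{proof}

An agent in $\sigma$ is contacted from outside $\sigma$ with probability $m/N$. A quantity $F$ which such contacts erase therefore decays at rate $m/N$, and this may be tiny. However, in the expectation of
\begin{equation}\label{eq:prod}
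\Delta(wF)=F\,\Delta w+w\,\Delta F+\Delta w\,\Delta F
\end{equation}
that decay cancels the term $m$ in (a) and leaves $-n/6$, whatever the oscillator is doing. Parts (b) and (c) control the cross term. The next two sections each apply this to one function $F$.

\section{Analysis of Protocol for \textsc{BitBroadcast}}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
By symmetry, let there be $x\ge1$ sources $X_1$. Call an agent \emph{settled} if it is a source or is locked with bit~$1$. Once all agents are settled they remain so. This is reachable from any configuration by letting a source contact everyone, so it happens with probability~$1$. It remains to bound the time until the outputs are permanently correct.

\emph{Case $x\ge2n/3$.} Let $b$ count the unsettled agents. It falls with probability $bx/N$. It rises only if an unsettled agent contacts a non-source, which has probability at most $b(n-x)/N$. So $\E\Delta b\le-b/(3n)$, and $b$ quickly vanishes by Lemma~\ref{lem:drift}.

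\emph{Case $x<2n/3$.} Two permanent conditions are reached quickly. First, no agent is locked with bit~$2$: by (R5) and (R6), Lemma~\ref{lem:epi} applies to the number of all other agents. Second, all non-sources agree in copy~$2$. Indeed, this copy runs without a source on $n-x>n/3$ agents, and each step picks two of them with probability $\Omega(1)$, so Theorem~\ref{thm:osc}(1) applies.

From then on bit~$2$ is never assigned. An agent loses it exactly when contacted by a source or by an agent which differs from it in copy~$1$. Fix $\sigma\in S$, define $m$ and $w$ in copy~$1$, and let $F$ count the agents with bit~$2$ whose state in copy~$1$ is $\sigma$. An agent entering $\sigma$ has bit~$1$ after that step, so $F$ never rises. It falls by one with probability $Fm/N$.

The product $\Delta w\,\Delta F$ is positive only when one of these $F$ agents joins $A_j$. By Lemma~\ref{lem:weight}(b), its expectation is at most $wF/N$. So~\eqref{eq:prod} and Lemma~\ref{lem:weight}(a) give
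\[
\E\Delta(wF)\le\frac{wF}N\Big(m-\frac n6-m+1\Big)\le-\frac{wF}{12n}.
\]
While $F>0$ we have $1/n\le wF\le n$. By Lemma~\ref{lem:drift}, $F$ quickly vanishes for each of the four states $\sigma$, and then all agents output $1$ forever.
\end{proof}

\section{Analysis of Protocol for \textsc{Detection}}

\subsection{The Slow Copy}

Call a configuration \emph{mixed} if no combination of a fast and a slow state is held by more than $n/2$ agents.

\begin{lemma}\label{lem:mixed}
If $x\ge1$, the configuration at any given step $t\ge72\,n\ln n$ is mixed with probability $1-O(n^{-2})$.
\end{lemma}
\begin{proof}
Fix a fast state $\sigma$, and define $m$ and $w$ in the fast copy. Let $C$ be the current set of agents with fast state $\sigma$, and let $c_1,c_2,c_3,c_U$ count their slow states. Consider the deviation from an even split,
\[
Z=(c_1,c_2,c_3,c_U)-\tfrac{|C|}4(1,1,1,1).
\]
Each agent of $C$ contributes to $Z$ the unit vector of its slow state minus $\frac14(1,1,1,1)$. In the Euclidean norm, $\|Z\|\le n$ and $\|\Delta Z\|\le2$.

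Rule (R8) removes the contribution of each agent of $C$ with probability $m/N$. Any contribution it creates has mean zero. Agents enter or leave $C$ only in steps where (R8) applies. Altogether these steps add $-mZ/N$ to $\E\Delta Z$.

Rule (R9) leaves $C$ unchanged. It adds to $\E\Delta c_i$ the amount
\[
\frac r{3N}\,c_i\,(c_U+c_{i-1}-2c_{i+1}),
\]
and to $\E\Delta c_U$ minus the sum of these three amounts. The coefficients in the bracket sum to zero, so the counts in it can be replaced by the coordinates of $Z$. Its absolute value is thus at most $3\|Z\|$. Hence (R9) adds to $\E\Delta Z$ a vector of norm at most $2rn\|Z\|/N$, and
\[
\langle Z,\E\Delta Z\rangle\le\frac{2rn-m}N\,\|Z\|^2 .
\]

Let $F=\|Z\|^6$. Expanding $\|Z+\Delta Z\|^6$ gives $\Delta F=6\|Z\|^4\langle Z,\Delta Z\rangle+O(\|Z\|^4+1)$. As $12r=1/12$ and $\|Z\|\le n$, it follows that
\[
\E\Delta F\le\frac FN\Big(\frac n{12}-6m\Big)+O(\|Z\|^4+1),
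\qquad |\Delta F|=O\big(n(\|Z\|^4+1)\big).
\]
Insert these bounds and Lemma~\ref{lem:weight}(a),(c) into~\eqref{eq:prod}:
\[
\E\Delta(wF)\le w\Big(-\frac{\|Z\|^6}{12n}+O(\|Z\|^4+1)\Big)\le-\frac{wF}{24n}+O(n^2).
\]
For the last inequality, note that the error term exceeds $\|Z\|^6/(24n)$ only when $\|Z\|^2=O(n)$, and that $w\le1$.

This holds in every configuration, so Lemma~\ref{lem:drift} yields $\E[w_tF_t]\le n^6e^{-t/(24n)}+O(n^3)=O(n^3)$. Since $w\ge1/n$, we get $\E\|Z_t\|^6=O(n^4)$, and so $\Pr[\|Z_t\|>n/4]=O(n^{-2})$. If $\|Z_t\|\le n/4$, each of the four counts is at most $n/2$. A union bound over $\sigma$ completes the proof.
\end{proof}

\subsection{The Lights}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $x\ge1$, and let $d$ count the agents which output ``no''. In a mixed configuration, each of them is switched on by at least $n/2$ possible initiators. So $d$ falls with probability at least $d/(2n)$, and it rises with probability at most $q=\eps/16$. Therefore
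\[
\E\Delta2^d\le2^d\Big(q-\frac d{4n}\Big)\le-q\,2^d+2q\,2^{\eps n/2},
\]
as one checks separately for $d\ge\eps n/2$ and for $d<\eps n/2$.

Let $T=\lceil n/q\rceil$ and $t\ge72\,n\ln n+T$. Let $I$ indicate that the configurations at steps $t-T,\dots,t-1$ are all mixed. By Lemma~\ref{lem:mixed} and a union bound, $\Pr[I=0]=O(1/n)$. Lemma~\ref{lem:drift}, started at step $t-T$, gives
\[
\E[2^{d_t}I]\le e^{-n}2^n+2\cdot2^{\eps n/2}\le3\cdot2^{\eps n/2}.
\]
Hence $\Pr[d_t>\eps n]\le O(1/n)+3\cdot2^{-\eps n/2}$, which proves part~1.

Let $x=0$. By Theorem~\ref{thm:osc}(1), the fast states quickly become equal. After that (R8) never applies, and the slow states run $P_c$ slowed by the constant factor $r$. They too quickly become equal. From then on no light is switched on, and the number $\ell$ of lights that are on satisfies $\E\Delta\ell=-q\ell/n$. It quickly vanishes by Lemma~\ref{lem:drift}. Each of these three stages also ends with probability~$1$, which proves part~2.
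\end{proof}

\section{Proof of Theorem~\ref{thm:osc}(2)}\label{sec:signal}

We first record that an interaction between two well-represented states happens often. Counting isolated interactions for this purpose follows~\cite{DK}.

\begin{lemma}\label{lem:round}
Suppose that states $A$ and $B$ of $P_c$ are each held by $\Omega(n)$ agents, and that $A\colon B\mapsto C$ is one of (R1)--(R4). With probability $1-e^{-\Omega(n)}$, there are $\Omega(n)$ agents which begin the next round in $B$ and end it in $C$.
\end{lemma}
\begin{proof}
Count the steps of the round whose initiator and receiver began it in $A$ and $B$, take part in no other step of it, and draw the outcome $C$. Each step qualifies with probability $\Omega(1)\cdot\big((n-2)(n-3)/N\big)^{n-1}=\Omega(1)$. Altering the random choices of one step changes the count by at most a constant $c$. By McDiarmid's inequality~\cite{McD}, such a function of $n$ independent variables falls $\lambda$ below its mean with probability at most $\exp(-2\lambda^2/(c^2n))$. Take $\lambda$ to be half the mean.
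\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}(2)]
Suppose first that $x\ge n/100$. Some state of $S$ has at least $\eta n/4$ agents. By Lemma~\ref{lem:round} for (R4), all three species have $\Omega(n)$ agents after one round. By the same lemma for (R3), $\Omega(n)$ agents then move to $U$ in the second round.

Now let $x<n/100$ and fix $j$. Take $k=x$ in Lemma~\ref{lem:growth} and put $W=w_{j-1}^{5/6}w_j^{1/6}$, so that $\binom nx^{-1}\le W\le1$. By the weighted AM--GM inequality, $\Delta W/W\le\frac56\Delta w_{j-1}/w_{j-1}+\frac16\Delta w_j/w_j$. Hence, as long as $a_j<n/100$,
\[
\E\Delta W\le\frac{xW}{36N}\big(20a_j+24x-a_{j+1}-a_{j-1}-6u\big)
\le\frac{xW}{36N}\big(21a_j+25x-n\big)\le-\frac{xW}{72n}.
\]
Let $T=\big\lceil\frac{144n}x\ln\binom nx\big\rceil=O(n\log\frac nx)$. By~\eqref{eq:exit}, $a_j$ stays below $n/100$ up to step $T$ with probability at most $\binom nx^{-1}\le1/n$. So with probability $1-O(1/n)$, each species has at least $n/100$ agents at some step up to $T$.

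In that event, two states of $S$ have at least $n/100$ agents simultaneously at some step up to $T$. Indeed, some state of $S$ always has at least $n/5$ agents, and counts change by at most one per step. If only one state were ever at or above $n/100$ at a time, it would therefore be the same state throughout.

Apply Lemma~\ref{lem:round} at the first such step. If one of the two states is $U$, then $U$ already has $\Omega(n)$ agents, and (R1) changes the state of $\Omega(n)$ agents in the next round. Otherwise both are species, and (R3) moves $\Omega(n)$ agents to $U$.
\end{proof}

\end{document}
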